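\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{DOM}
\DeclareMathOperator{\tdom}{TDOM}
\DeclareMathOperator{\Var}{Var}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}[thm]
\newtheorem{problem}{Problem}
\newenvironment{proofclaim}{\noindent\emph{Proof of claim.}\ }{\hfill$\lozenge$\par\medskip}

\title{A Domatic Analogue of Esperet's Conjecture:\\ Hereditary DOM-Bounded Classes are Polynomially DOM-Bounded}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
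The \emph{domatic number} $\dom(G)$ of a graph $G$ is the largest number of pairwise disjoint dominating sets in $G$. Chuet, Djelloul, La, Pirot and Zaredehabadi call a class of graphs \emph{DOM-bounded} if the domatic number of its members tends to infinity with their minimum degree $\delta$, by analogy with $\chi$-bounded classes.

We prove that every hereditary DOM-bounded class satisfies $\dom(G)\ge \delta(G)^c$ for some $c>0$. Thus the domatic analogue of Esperet's conjecture is true, although the conjecture itself is false.

We also show that a single value of the domatic number decides the matter: a hereditary class is DOM-bounded if and only if all its members of large enough minimum degree have domatic number at least $4$. The number $4$ cannot be replaced by $3$.

Both results follow from one theorem about arbitrary graphs. For fixed $h$ and large $k$, a graph of minimum degree at least $k^{O(h^3)}$ has $k$ disjoint total dominating sets, or has an induced subgraph of minimum degree at least $h$ without two disjoint total dominating sets. As an application of the method, circle graphs and cocomparability graphs are DOM-bounded.
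\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is \emph{dominating} if it meets every closed neighbourhood, and \emph{total dominating} if it meets every open neighbourhood. The \emph{domatic number} $\dom(G)$ and the \emph{total domatic number} $\tdom(G)$ are the largest numbers of pairwise disjoint sets of these two kinds. Both are at most $\delta(G)+1$, but Zelinka~\cite{Zel83} showed that large minimum degree does not force either of them to be large.

Chuet, Djelloul, La, Pirot and Zaredehabadi~\cite{CDLPZ26} proposed to study this gap in the way that $\chi$-boundedness studies the gap between the chromatic number and the clique number. A class $\sG$ is \emph{DOM-bounded} if $\dom(G)\ge f(\delta(G))$ for all $G\in\sG$, for some \emph{DOM-binding function} $f$ that tends to infinity. They proved that star-free graphs are DOM-bounded with $f(\delta)=\Omega(\delta/\log\delta)$, and found linear DOM-binding functions for cographs and for line graphs of hypergraphs of bounded rank. They also conjectured that, for connected $H$, the $H$-free graphs are DOM-bounded exactly when $H$ is a tree of diameter at most $3$.

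All these classes are \emph{hereditary}, that is, closed under taking induced subgraphs. This paper treats all hereditary classes at once, and answers two questions. How slowly can the best DOM-binding function grow? And how many disjoint dominating sets must one find in order to know that a class is DOM-bounded?

\paragraph{Polynomial binding functions}
For the chromatic number, both questions have the worst possible answer. Esperet~\cite{Esp17} conjectured that every hereditary $\chi$-bounded class has a polynomial $\chi$-binding function. Building on a construction of Carbonero, Hompe, Moore and Spirkl~\cite{CHMS23}, Bria\'nski, Davies and Walczak~\cite{BDW24} showed that optimal $\chi$-binding functions can grow arbitrarily fast. They also showed that bounding the chromatic number up to a fixed value of the clique number never suffices for $\chi$-boundedness.

We show that the domatic number behaves in the opposite way.

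\begin{thm}\label{thm:main}
For every hereditary class $\sG$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\sG$ is DOM-bounded.
\item For some $h$, every $G\in\sG$ with $\delta(G)\ge h$ has $\dom(G)\ge4$.
\item For some $h$, every $G\in\sG$ with $\delta(G)\ge h$ has $\tdom(G)\ge2$.
\item For some $h$, whenever $G\in\sG$ and $Y$ is an independent set of vertices of degree at least $h$ in $G$, the set $V(G)\setminus Y$ can be $2$-coloured so that every vertex of $Y$ has neighbours of both colours.
\item For some $c>0$, every $G\in\sG$ has $\dom(G)\ge\delta(G)^c$.
\end{enumerate}
\end{thm}

The constant $4$ in (ii) is best possible (Proposition~\ref{prop:three}). A linear bound cannot be required in (v), even for graphs of independence number $2$~\cite{CDLPZ26}. The quantitative form of Theorem~\ref{thm:main} is the following.

\begin{thm}\label{thm:graphs}
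For every integer $h\ge1$ there are $C=O(h^3)$ and $k_0$ with the following property. If $k\ge k_0$ is an integer and $\delta(G)\ge k^C$, then $\tdom(G)\ge k$, or $G$ has an induced subgraph $G'$ with $\delta(G')\ge h$ and $\tdom(G')=1$.
\end{thm}

Condition (iv) involves only two colours, and only the edges that leave an independent set. It is therefore often easy to check. We illustrate this with two classes of geometric intersection graphs, a direction suggested in~\cite{CDLPZ26}.

\begin{cor}\label{cor:circle}
There is $c>0$ such that $\dom(G)\ge\delta(G)^c$ whenever $G$ is a circle graph or a cocomparability graph.
\end{cor}

\paragraph{Hypergraphs with conflicts}
Let $\cF$ be a family of subsets of a finite set $V$, called \emph{edges}. It is \emph{$k$-panchromatic} if $V$ has a $k$-colouring in which every edge receives all $k$ colours. A \emph{split} of a set $Z\subseteq V$ is a partition of $Z$ into two possibly empty parts, both of which meet every edge $F$ with $|F\cap Z|\ge h$. We call $\cF$ \emph{$h$-splittable} if every $Z\subseteq V$ has a split.

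In a graph, each neighbourhood belongs to a vertex, and this vertex helps to dominate its own neighbours in every induced subgraph that contains it. For this reason, our hypotheses give splits only for the neighbourhoods of pairwise non-adjacent vertices. We record this by a \emph{conflict graph} $\Gamma$ with vertex set $\cF$. The pair $(\cF,\Gamma)$ is \emph{$h$-splittable} if every subfamily that is independent in $\Gamma$ is $h$-splittable.

\begin{thm}\label{thm:hyper}
For every integer $h\ge1$ there are integers $C=O(h^3)$ and $k_0$ with the following property. Let $k\ge k_0$, and let $(\cF,\Gamma)$ be $h$-splittable with $\Delta(\Gamma)<k$. If every edge has size at least $k^C$, then $\cF$ is $k$-panchromatic.
\end{thm}

The case without conflicts belongs to the theory of cover decompositions; see the survey~\cite{DKPPT25}. In the notation used there, it says that $m_k$ is polynomial in $k$ whenever $m_2$ is finite. Whether $m_3$ must be finite is discussed by P\'alv\"olgyi~\cite{Pal23}. The closest published result is his recent theorem~\cite{Pal26} that weighted transversals of $h$-splittable families have integrality gap $O(h)$. Conflicts add a further difficulty, because the union of two $2$-splittable families need not be $2$-colourable, however large its edges are (see Section~\ref{sec:construction}).

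\paragraph{Outline of the paper}
Section~\ref{sec:prelim} collects notation and probabilistic tools. Section~\ref{sec:construction} shows that three dominating sets are not enough. Section~\ref{sec:reduction} deduces Theorems~\ref{thm:main} and~\ref{thm:graphs} from Theorem~\ref{thm:hyper}, which is then proved in two steps. In Section~\ref{sec:sparse} we find a sparse digraph whose proper colourings give many colours to every edge of a splittable family of bounded rank. In Section~\ref{sec:all} we pass from many colours to all colours, deal with conflicts, and remove the bound on the rank. Corollary~\ref{cor:circle} is proved in Section~\ref{sec:circle}, and Section~\ref{sec:open} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Graphs are finite and simple, and families of edges may have repeated members. The \emph{trace} of $\cF$ on $Z$ is the family $(F\cap Z)_{F\in\cF}$. Subfamilies and traces of an $h$-splittable family are $h$-splittable. Subfamilies of a family with a conflict graph carry the induced conflict graph. The empty family is $k$-panchromatic for all $k$.

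For a function $d$ on $V$ and a set $A\subseteq V$, we write $d(A)\coloneqq\sum_{v\in A}d(v)$. If $V=[n]$, we write $A_{<v}\coloneqq\{u\in A:u<v\}$.

Since the union of two disjoint dominating sets is total dominating, we have, as noted in~\cite{CDLPZ26},
\begin{equation}\label{eq:domtdom}
\lfloor \dom(G)/2\rfloor\le\tdom(G)\le\dom(G).
\end{equation}

\subsection{Probabilistic tools}

We use two standard results (see~\cite{AS16}). The Lov\'asz Local Lemma states that finitely many events can all be avoided if each has probability at most $p$, each is mutually independent of all but at most $L\ge1$ of the others, and $4pL\le1$. Hoeffding's inequality states that a binomial variable with $n$ trials exceeds its mean by more than $t$ with probability at most $e^{-2t^2/n}$.

The next lemma says that a little information about earlier vertices does not help to predict which vertices belong to a random set. It is in the spirit of the online property of the containers of Saxton and Thomason~\cite{ST15}.

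\begin{lemma}\label{lem:online}
Let $d(1)\ge\dots\ge d(n)\ge0$, and let $X$ contain each element of $[n]$ independently with probability $p$. Let $A,A'$ be random subsets of $X$, depending on $X$ in any way. For each $v$, let $g(v)\in[0,1]$ be determined by $(A_{<v},A'_{<v})$. Then, for every $\lambda>0$,
\[
\E\sum_{v\in X}d(v)g(v)\le 2p\,\E\sum_{v\in[n]}d(v)g(v)+\lambda\,\E\big[d(A)+d(A')\big]+9e^{-\lambda}p\,d([n]).
\]
\end{lemma}

\begin{proof}
Write $g(v)=g_v(A_{<v},A'_{<v})$, and extend each $g_v$ by zero to all pairs of subsets of $[v-1]$. For $0\le j\le n$ and $I,I'\subseteq X\cap[j]$, put
\[
\Phi_j(I,I')\coloneqq\sum_{v\le j}\big(\mathbf 1_X(v)-2p\big)\,g_v(I_{<v},I'_{<v})-\lambda\big(|I|+|I'|\big).
\]
Let $Z_j$ be the sum of $e^{\Phi_j(I,I')}$ over all such pairs, so $Z_0=1$.

Condition on $X\cap[j-1]$, consider the term of $Z_{j-1}$ indexed by $(I,I')$, and let $\gamma\coloneqq g_j(I,I')$. On passing to $Z_j$, this term is multiplied by $e^{-2p\gamma}$ if $j\notin X$, and by $e^{(1-2p)\gamma}(1+e^{-\lambda})^2$ if $j\in X$. As $e^\gamma-1\le2\gamma$, the expected multiplier is at most
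\[
e^{-2p\gamma}\big(1+p(e^\gamma-1)+3pe^{1-\lambda}\big)\le\exp(9pe^{-\lambda}).
\]
Hence, by Jensen's inequality,
\[
\E\,\Phi_j(A\cap[j],A'\cap[j])\le\E\log Z_j\le\log\E Z_j\le 9pe^{-\lambda}j.
\]
Multiply by $d(j)-d(j+1)\ge0$, where $d(n+1)\coloneqq0$, and sum over $j$.
\end{proof}

\section{A construction with domatic number three}\label{sec:construction}

We use a hypergraph of Pach, Tardos and T\'oth~\cite{PTT09}. For $m\ge2$, take the rooted tree in which every internal node has $m$ children and every root-to-leaf path has $m$ nodes. The edges of $\cF_m$ are the root-to-leaf paths and the sets of children of the internal nodes. This family is not $2$-panchromatic: if every set of children has both colours, we can walk from the root to a leaf without changing colour. On the other hand, each of the two kinds of edges forms a $2$-splittable family.

\begin{prop}\label{prop:three}
There is a hereditary class of split graphs that is not DOM-bounded, although each of its members of minimum degree at least $3$ has domatic number at least $3$.
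\end{prop}

\begin{proof}
Obtain $G_m$ from the incidence graph of $\cF_m$ by making the nodes of the tree into a clique. Then $\delta(G_m)=m$ and $\tdom(G_m)=1$, so $\dom(G_m)\le3$ by~\eqref{eq:domtdom}. Thus the class of all induced subgraphs of the graphs $G_m$ is not DOM-bounded.

Let $G$ be such an induced subgraph with $\delta(G)\ge3$, and let $A$ be its set of tree nodes, so $|A|\ge3$. Colour $A$ with three colours in breadth-first order. Each node avoids the colour of its nearest ancestor in $A$ and that of its most recent sibling in $A$. While some colour is unused, give it to one node of a colour class of size at least $2$.

Now the clique $A$ has all three colours, and every other vertex of $G$ has neighbours of at least two colours. Give each such vertex the colour missing from its neighbourhood, or any colour if none is missing. The three colour classes are dominating.
\end{proof}

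\section{From graphs to hypergraphs}\label{sec:reduction}

Call a graph \emph{$h$-splittable} if $(N(y))_{y\in Y}$ is $h$-splittable for every independent set $Y$.

\begin{lemma}\label{lem:core}
If every induced subgraph of $G$ of minimum degree at least $h$ has two disjoint total dominating sets, then $G$ is $3h$-splittable.
\end{lemma}

\begin{proof}
Let $Y$ be independent and let $Z\subseteq V(G)$. In looking for a split of $Z$, we may assume that $Z\cap Y=\emptyset$ and that every vertex of $Y$ has at least $3h$ neighbours in $Z$. Starting from $G[Y\cup Z]$, delete vertices of current degree less than $h$, one at a time, for as long as possible. If any vertices remain, partition them into two total dominating sets of the remaining graph. As $Y$ is independent, each remaining vertex of $Y$ sees both colours in $Z$.

A deleted vertex of $Y$ has more than $2h$ neighbours that were deleted before it. A deleted vertex of $Z$ has fewer than $h$ neighbours that were deleted after it. By Hall's theorem, the deleted vertices of $Y$ can be assigned disjoint pairs of deleted neighbours. Give each pair both colours, and colour the rest of $Z$ arbitrarily.
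\end{proof}

The next lemma separates the vertices that a random colouring can dominate from a sparse set $Y$ of exceptions. The two kinds of vertices will be dominated from disjoint sets.

\begin{lemma}\label{lem:partition}
Let $1\le d\le D\le\delta(G)$ be integers. There are a partition $V(G)=A\cup X$ and a set $Y\subseteq A$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Delta(G[Y])<d$, and every vertex of $Y$ has at least $D-d$ neighbours in $X$;
\item every $v\notin Y$ has a set $S_v\subseteq N(v)\cap A$ of size $d$, and no vertex lies in more than $4D$ of these sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw arcs from each vertex to $D$ of its neighbours. Every subdigraph has a vertex of in-degree at most $D$. We can therefore order the vertices so that each has at most $D$ later in-neighbours. In this order, put a vertex in $X$ if it has at least $d$ earlier in-neighbours in $A$, and in $A$ otherwise. Every vertex of $A$ then has fewer than $d+D$ in-neighbours in $A$.

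Let $B$ be an edge-maximal spanning subgraph of $G[A]$ of maximum degree at most $d$. Let $Y$ consist of the vertices of $A$ that have fewer than $d$ out-neighbours in $A$ and degree less than $d$ in $B$. By maximality, every edge of $G[Y]$ is in $B$, and (a) follows.

For $v\in X$, let $S_v$ consist of $d$ in-neighbours in $A$. For $v\in A\setminus Y$, let $S_v$ consist of $d$ out-neighbours in $A$ or of $d$ neighbours in $B$. A vertex of $A$ is used in these three ways at most $D$, $d+D$ and $d$ times respectively. This proves (b).
\end{proof}

\begin{thm}\label{thm:splittable}
Let $C$ be given by Theorem~\ref{thm:hyper}, and let $k$ be large enough in terms of $h$. Every $h$-splittable graph $G$ with $\delta(G)\ge k^{2C+1}$ has $\tdom(G)\ge k$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:partition} with $d\coloneqq k^2$ and $D\coloneqq k^{2C+1}$. As in~\cite{FHKS02}, colour $A$ uniformly at random with $k$ colours. A set $S_v$ misses some colour with probability at most $ke^{-k}$, and it meets at most $4Dd$ other such sets. Since $Dd$ is polynomial in $k$, the Local Lemma gives a colouring in which every vertex outside $Y$ has neighbours of all colours.

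On the ground set $X$, consider the family $(N(y)\cap X)_{y\in Y}$ with conflict graph $G[Y]$. This pair is $h$-splittable, the conflict graph has maximum degree less than $d$, and every edge has size at least $D-d\ge d^C$. By Theorem~\ref{thm:hyper}, the family is $d$-panchromatic, and hence $k$-panchromatic. Colouring $X$ accordingly gives every vertex of $Y$ neighbours of all $k$ colours.
\end{proof}

Theorem~\ref{thm:graphs} is immediate from Lemma~\ref{lem:core} and Theorem~\ref{thm:splittable}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (v) implies (i), and (i) implies (ii). By~\eqref{eq:domtdom}, (ii) implies (iii), and by Lemma~\ref{lem:core}, (iii) implies (iv).

Assume (iv). Let $Y$ be independent in $G\in\sG$, let $Z\subseteq V(G)\setminus Y$, and let $Y'$ consist of the vertices of $Y$ with at least $h$ neighbours in $Z$. Applying (iv) to $G[Y'\cup Z]$ gives a split of $Z$. So $G$ is $h$-splittable, and $\dom(G)\ge\lfloor\delta(G)^{1/(2C+1)}\rfloor$ once $\delta(G)$ exceeds a constant. If $\delta(G)\ge1$, we also have $\dom(G)\ge2$, by taking a maximal independent set and its complement. Hence (v) holds for small enough $c$.
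\end{proof}

\section{Sparse digraphs in splittable families}\label{sec:sparse}

In this section there are no conflicts. We prove the following structural result.

\begin{thm}\label{thm:digraph}
For every $h\ge2$ there are integers $s$ and $M_0$ with the following property. Let $M\ge M_0$, and let $\cF$ be an $h$-splittable family on $V$ whose edges have size at most $M$. Then there is a loopless digraph on $V$, of maximum out-degree at most $M^{4h+1}$, in which every $s$-element subset of every edge spans an arc.
\end{thm}

If there is no such digraph, duality gives a distribution on $s$-element sets with very small codegrees. We then split a sparse random set, and show that its heavier part contains too many $h$-tuples. Duality and a split of a random sample also underlie the proof in~\cite{Pal26}. Our count uses a weighted form of the algorithm of Kleitman and Winston~\cite{KW82}, with the vertices ordered by degree as in~\cite{ST15}.

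\begin{proof}
We first fix the constants. Let $\beta_1\coloneqq1/2$. For $i=1,\dots,h-1$, choose $\eps_i>0$ small, $\lambda_i>0$ large, and then $\tau_i,\eta_i\in(0,1)$ small, so that
\begin{equation}\label{eq:constants}
4\sqrt{\eps_i}+18e^{-\lambda_i}+2(1+\lambda_i)\frac{\tau_i}{\eps_i}+2\lambda_i\eta_i\le\frac{\beta_i}{4},
\end{equation}
and put $\beta_{i+1}\coloneqq\tau_i\beta_i/4$. Take an integer $s\ge h$ with $s\ge1/\eps_i$ for all $i$. Let $p\coloneqq M^{-2}$. Asymptotic notation refers to $M\to\infty$, and depends only on $h$.

\medskip\noindent\emph{Duality.}
Let $\cS$ be the set of $s$-element subsets of edges, which we may assume to be nonempty. Consider the zero-sum game in which one player picks a map $f\colon V\to V$ without fixed points and the other picks $S\in\cS$. The first player gains the number of $v\in S$ with $f(v)\in S$.

Suppose that the value of the game is at least $p^{2h}$. Draw an arc from $v$ to $u$ if an optimal random $f$ has $f(v)=u$ with probability at least $p^{2h}/s^2$. Then every $S\in\cS$ spans an arc, and all out-degrees are at most $s^2M^{4h}\le M^{4h+1}$, as required.

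Otherwise, the minimax theorem gives a probability distribution $\mu$ on $\cS$ such that
\begin{equation}\label{eq:codegree}
d^*(V)\le p^{2h},\qquad\text{where}\quad d^*(v)\coloneqq\max_{u\ne v}\sum_{S\ni u,v}\mu(S).
\end{equation}
We derive a contradiction. Let $d(v)\coloneqq\sum_{S\ni v}\mu(S)$, so that $d(V)=s$. By passing to a trace, we may assume that $V=[n]$ and $d(1)\ge\dots\ge d(n)>0$.

\medskip\noindent\emph{A random set.}
Let $X$ contain each vertex independently with probability $p$. For every outcome fix a split of $X$, and let $R$ be a part with $d(R)\ge d(X)/2$. Put
\[
\rho_i\coloneqq(ps)^{-i}\,\E\sum_{S}\mu(S)\binom{|S\cap R|}{i}.
\]
Then $\rho_1\ge1/2=\beta_1$. If a given $h$-element subset of an edge lies in $R$, then some other vertex of that edge lies in $X\setminus R$. This has probability at most $p^h\cdot Mp$. Thus $\rho_h\le Mp=1/M$, which is less than $\beta_h$ for large $M$. It therefore suffices to show that $\rho_i\ge\beta_i$ implies $\rho_{i+1}\ge\beta_{i+1}$, for $1\le i<h$.

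Fix such an $i$, and drop the index from $\eps_i,\lambda_i,\tau_i,\eta_i$. Obtain $X'$ by keeping each vertex of $X$ independently with probability $\eta$, and let $R'\coloneqq R\cap X'$. Define
\[
w(A)\coloneqq(\eta ps)^{1-i}\binom{|A\cap R'|}{i-1},\qquad
\nu(v)\coloneqq\sum_{S\ni v}\mu(S)w(S_{<v}),\qquad
\nu(u,v)\coloneqq\sum_{S\ni u,v}\mu(S)w(S_{<u}),
\]
where $u<v$ in the last definition. Let $\nu_2(A)$ be the sum of $\nu(u,v)$ over all $u<v$ in $A$. Note that $\nu(u)$ and $\nu(u,v)$ are determined by $R'_{<u}$. With $W\coloneqq(\eta p)^{1-i}$, we have $w(A)\le W$ whenever $|A|\le s$, and so $\nu(u,v)\le Wd^*(v)$. Moreover $W^2d^*(V)=O(p^4)$ by~\eqref{eq:codegree}.

Given $X$, the expectation of $w(A)$ is $(ps)^{1-i}\binom{|A\cap R|}{i-1}$. Counting subsets of $S\cap R$ by their largest element, or by their two largest elements, we get
\begin{equation}\label{eq:moments}
\E\,\nu(R)=ps\,\rho_i\qquad\text{and}\qquad\E\,\nu_2(R)=(ps)^2\rho_{i+1}.
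\end{equation}

\medskip\noindent\emph{Covering $R$ by four sets.}
We build a set $T\subseteq R$ by examining $u=1,\dots,n$ in turn. A vertex $v\ge u$ is \emph{saturated at time $u$} if
\[
\sum_{t\in T_{<u}}\nu(t,v)\ge\tau ps\,d(v).
\]
The vertex $u$ is \emph{active} if the sum of $\nu(u,v)$, over all $v>u$ not saturated at time $u$, is at least $\eps s\,d(u)$. We put $u$ in $T$ if it is active and belongs to $R$. Let
\[
B\coloneqq\{v:\nu(v)>2d(v)\},\qquad Q\coloneqq\{v:v\text{ is saturated at time }v\},
\]
and let $U$ be the set of inactive vertices outside $B\cup Q$. Then $R\subseteq B\cup T\cup Q\cup U$, so
\begin{equation}\label{eq:cover}
\nu(R)\le\nu(B)+2d(T)+2d(Q\cap R)+\nu(U\cap X).
\end{equation}
We bound these four terms.

\begin{claim}\label{cl:B}
$\E\,\nu(B)=o(p)$.
\end{claim}

\begin{proofclaim}
Define $\bar\nu(v)$ like $\nu(v)$, but with $X'$ in place of $R'$. Then $\nu(v)\le\bar\nu(v)$ and $\E\,\bar\nu(v)\le d(v)$. The terms of $\bar\nu(v)$ indexed by $S$ and $S'$ are independent unless these sets share a vertex other than $v$. For a given $S$, the sets $S'\ni v$ that do so have total weight at most $s\,d^*(v)$. Hence $\Var\bar\nu(v)\le W^2s\,d(v)d^*(v)$.

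If $v\in B$, then $y\coloneqq\bar\nu(v)-\E\,\bar\nu(v)\ge d(v)$, and so $\nu(v)\le y+d(v)\le2y^2/d(v)$. Taking expectations and summing over $v$ gives $\E\,\nu(B)\le2sW^2d^*(V)=O(p^4)$.
\end{proofclaim}

\begin{claim}\label{cl:T}
$d(T)\le(\tau/\eps+o(1))\,ps$, and $\E\,d(Q\cap R)\le ps\,\rho_{i+1}/\tau$.
\end{claim}

\begin{proofclaim}
Sum $\nu(t,v)$ over the pairs $t<v$ such that $t\in T$ and $v$ is not saturated at time $t$. Each $t\in T$ contributes at least $\eps s\,d(t)$. Each $v$ contributes at most $\tau ps\,d(v)+Wd^*(v)$, since it is still unsaturated just before its last contribution. Therefore $\eps s\,d(T)\le\tau ps^2+Wd^*(V)$, which gives the first bound.

Since $T\subseteq R$, we have $\tau ps\,d(Q\cap R)\le\nu_2(R)$. The second bound follows from~\eqref{eq:moments}.
\end{proofclaim}

\begin{claim}\label{cl:U}
$\E\,\nu(U\cap X)\le\big(4\sqrt\eps+2\lambda(\eta+\tau/\eps)+18e^{-\lambda}+o(1)\big)\,ps$.
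\end{claim}

\begin{proofclaim}
We first bound $\nu(U)$. A vertex $v\in U$ is unsaturated at every time $u\le v$, and no vertex of $U$ is active. Hence $\nu_2(U)\le\eps s\,d(U)\le\eps s^2$. Also $\nu(U)\le2s$, because $U$ avoids $B$.

Give mass $\mu(S)(\eta ps)^{1-i}$ to each pair $(S,A)$ in which $A$ is an $(i-1)$-element subset of $S\cap R'$. The total mass $\nu_0$ satisfies $\E\,\nu_0\le1$. Let $z(S,A)$ count the vertices of $S\cap U$ that are larger than all elements of $A$. The weighted sum of $z$ is $\nu(U)$, and the weighted sum of $z^2$ is
\[
\nu(U)+2\nu_2(U)\le2s+2\eps s^2\le4\eps s^2.
\]
By the Cauchy--Schwarz inequality, $\nu(U)\le2s\sqrt{\eps\nu_0}$, and therefore $\E\,\nu(U)\le2s\sqrt\eps$.

Now let $g(v)\coloneqq\mathbf 1_U(v)\,\nu(v)/(2d(v))\in[0,1]$. The pair $(R'_{<v},T_{<v})$ determines $\nu(v)$, the vertices saturated at time $v$, and whether $v$ is active. So it determines $g(v)$, and Lemma~\ref{lem:online} gives
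\[
\E\,\nu(U\cap X)\le2p\,\E\,\nu(U)+2\lambda\,\E\big[d(R')+d(T)\big]+18e^{-\lambda}ps.
\]
It remains to use $\E\,d(R')\le\eta ps$ and Claim~\ref{cl:T}.
\end{proofclaim}

Take expectations in~\eqref{eq:cover} and divide by $ps$. By~\eqref{eq:moments}, the three claims and~\eqref{eq:constants},
\[
\rho_i\le\frac{2\rho_{i+1}}{\tau}+\frac{\beta_i}{4}+o(1).
\]
If $\rho_i\ge\beta_i$ and $M$ is large, this gives $\rho_{i+1}\ge\tau\beta_i/4=\beta_{i+1}$.
\end{proof}

\section{From many colours to all colours}\label{sec:all}

We now prove Theorem~\ref{thm:hyper}. Increasing $h$ weakens the hypothesis, so we assume that $h\ge2$ is a power of two. Put $a\coloneqq58+3\log_2h$.

A family is \emph{$(N,\alpha)$-colourful} if its ground set has an $N$-colouring in which every edge receives at least $\alpha N$ colours. Such a family is also $(N',\alpha)$-colourful for every divisor $N'$ of $N$, as one sees by merging colours in groups of equal size.

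\subsection{Increasing the proportion of colours}

Splitting a set turns one colour into two. Combined with a random merging of colours, in the manner of the expander mixing lemma, this raises the proportion $\alpha$ to almost $\sqrt\alpha$.

\begin{lemma}\label{lem:boost}
Let $q,N$ be positive integers, and let $\beta\ge0$ satisfy $\beta^2\le\alpha-2/q$. Every $h$-splittable $(hq^3N,\alpha)$-colourful family is $(N,\beta)$-colourful.
\end{lemma}

\begin{proof}
Merge the colour classes into $q^2N$ sets, each made of $hq$ classes. For a given edge, the sets in which it has fewer than $h$ vertices account for at most $hq^2N$ of its colours. So it has at least $h$ vertices in each of at least $(\alpha-1/q)q^2N$ sets.

Split every set, and give each part an independent uniform colour from $[N]$. For $I\subseteq[N]$, the number of sets whose two parts both get colours in $I$ is binomial with mean $(|I|/N)^2q^2N$. It exceeds its mean by more than $qN$ with probability at most $e^{-2N}<2^{-N}$. Fix an outcome in which this happens for no $I$. Taking $I$ to be the set of colours of an edge, we get $\alpha-1/q\le(|I|/N)^2+1/q$.
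\end{proof}

\begin{lemma}\label{lem:all}
Let $K\ge2$ be a power of two. Every $h$-splittable $(K^a,1/K)$-colourful family is $K$-panchromatic.
\end{lemma}

\begin{proof}
Let $b\coloneqq2^{37}h^2$. We first show by induction on $t\ge0$ that an $h$-splittable $(b^t,1/4)$-colourful family is $2^t$-panchromatic. For $t=0$, both properties say that no edge is empty. For $t\ge1$, apply Lemma~\ref{lem:boost} twice with $q=64$, raising the proportion from $1/4$ to $0.45$ and then to $5/8$. The family is thus $(2b^{t-1},5/8)$-colourful. Divide these colours into two equal halves, which divides the ground set into two parts. The trace on each part is $(b^{t-1},1/4)$-colourful. Apply induction to the two parts, with disjoint sets of colours.

Now let $K=2^t$, and put $\alpha_j\coloneqq2^{-2^j-1}$. Let $J\ge0$ be least with $2^J\ge t$. Then $J\le t$, $2^J\le2t$ and $\alpha_J\le1/K$. Since $\alpha_{j-1}^2=\alpha_j/2$, Lemma~\ref{lem:boost} with $q=4/\alpha_j$ raises the proportion from $\alpha_j$ to $\alpha_{j-1}$. Going from $\alpha_J$ to $\alpha_0=1/4$ divides the number of colours by
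\[
\prod_{j=1}^{J}h\,2^{3\cdot2^j+9}\le(2^{21}h)^t.
\]
We have $K^a=(2^{21}h)^tb^t$, and all these numbers are powers of two. So the family is $(b^t,1/4)$-colourful, and the first paragraph applies.
\end{proof}

\subsection{Avoiding conflicts}

In the next two lemmas, each edge has many disjoint regions in which it could receive its colours. We let conflicting edges choose different regions, so that each region has to serve only an independent subfamily.

\begin{lemma}\label{lem:conflict}
Let $(\cF,\Gamma)$ be $h$-splittable, and let $K\ge2$ be a power of two with $\Delta(\Gamma)<K$. If $\cF$ is $(K^{a+2},2/K)$-colourful, then it is $K$-panchromatic.
\end{lemma}

\begin{proof}
Group the colour classes into $K^2$ regions of $K^a$ classes each. Say that a region \emph{suits} an edge if the edge has at least $K^{a-1}$ colours in it. An edge has at least $2K^{a+1}$ colours, of which at most $K^{a+1}$ lie in regions that do not suit it. So at least $K$ regions suit it.

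Greedily assign to each edge a region that suits it, so that edges adjacent in $\Gamma$ get different regions. The edges assigned to a region have an $h$-splittable and $(K^a,1/K)$-colourful trace on it. Colour each region by Lemma~\ref{lem:all}, using the same $K$ colours throughout.
\end{proof}

\begin{lemma}\label{lem:union}
Let $(\cF_1\cup\cF_2,\Gamma)$ be $h$-splittable, and let $k\ge h$ be an integer with $\Delta(\Gamma)<k$. If $\cF_1$ and $\cF_2$ are both $k^7$-panchromatic, then $\cF_1\cup\cF_2$ is $k$-panchromatic.
\end{lemma}

\begin{proof}
We may assume that $\cF_1$ and $\cF_2$ are disjoint. For $t\in\{1,2\}$, merging colours gives a map $\phi_t\colon V\to[k]\times[k^2]$ that takes every value at least $k^4$ times on every edge of $\cF_t$. A \emph{region} is the intersection of a class of $\phi_1$ with a class of $\phi_2$. Its \emph{$t$-th label} is the first coordinate of $\phi_t$ on it.

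Each class of $\phi_t$ is a union of $k^3$ regions. So for each $F\in\cF_t$ and $i\in[k]$, at least $k^2$ regions have $t$-th label $i$ and contain at least $k\ge h$ vertices of $F$. Go through the pairs $(F,i)$ in any order, and let $F$ reserve one such region that no neighbour of $F$ in $\Gamma$ has reserved. This is possible, since these neighbours reserve at most $(k-1)k$ regions in total.

The edges that reserve a given region are independent in $\Gamma$. Split the region for these edges, and colour the two parts with its two labels. Each edge $F$ then receives colour $i$ in the region reserved for $(F,i)$.
\end{proof}

\subsection{Edges of comparable size}

Let $r=2^\ell$ be the least power of two with $r\ge14(a+3)(4h+2)$, and put
\[
C_0\coloneqq(a+3)\,7^{\ell+1}.
\]
Since $r=O(h\log h)$ and $\log_27<3$, we have $C_0=O(h^3)$.

Theorem~\ref{thm:digraph} gives each edge many colours, but out of far too large a palette for Lemma~\ref{lem:conflict}. We shrink the palette with $r$ random maps. They form a \emph{somewhere condenser}, a tool from the theory of randomness extraction~\cite{BKSSW10}.

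\begin{prop}\label{prop:range}
Let $k$ be a power of two that is large enough in terms of $h$. Let $(\cF,\Gamma)$ be $h$-splittable with $\Delta(\Gamma)<k$. If all edges have size between $k^{C_0}$ and $k^{7C_0}$, then $\cF$ is $k^7$-panchromatic.
\end{prop}

\begin{proof}
Put $K\coloneqq k^{7^{\ell+1}}$, $N\coloneqq K^{a+2}$ and $M\coloneqq K^{7(a+3)}$. The edge sizes lie between $K^{a+3}$ and $M$.

Partition $\cF$ into $k$ subfamilies that are independent in $\Gamma$, and apply Theorem~\ref{thm:digraph} to each. The union of the resulting digraphs has out-degree at most $kM^{4h+1}$, so its underlying graph is $2kM^{4h+1}$-degenerate. It therefore has a proper colouring $\psi$ with
\[
P\coloneqq M^{4h+2}\le K^{r/2}
\]
colours. No edge has $s$ vertices of the same colour. So, for large $k$, every edge receives at least $K^{a+3}/s\ge2rN$ colours.

Choose maps $\pi_1,\dots,\pi_r\colon[P]\to[N]$ independently and uniformly. Given sets $I_1,\dots,I_r\subseteq[N]$, each of size less than $2N/K$, say that they \emph{trap} $x\in[P]$ if $\pi_j(x)\in I_j$ for all $j$. The elements of $[P]$ are trapped independently, each with probability at most $(2/K)^r\le1/P$. So the probability that at least $2rN$ elements are trapped is at most $1/(2rN)!<2^{-rN}$. There are at most $2^{rN}$ choices of the sets. We can thus fix the maps so that no choice traps $2rN$ elements.

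It follows that every edge receives at least $2N/K$ colours under some $\pi_j\circ\psi$. Hence $\cF$ is the union of $r=2^\ell$ subfamilies that are $(N,2/K)$-colourful. Each of them is $K$-panchromatic by Lemma~\ref{lem:conflict}. Merge them in pairs by Lemma~\ref{lem:union}, in $\ell$ rounds. Each round takes the seventh root of the number of colours, which leaves $k^7$ colours.
\end{proof}

\subsection{Edges of arbitrary size}

We cannot simply shrink large edges, since this need not preserve splittability. We handle them by induction from larger numbers of colours to smaller ones.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Fix an $h$-splittable pair $(\cF,\Gamma)$ on $V$. Consider the powers of two $k\ge h$ that exceed $\Delta(\Gamma)$ and are large enough for Proposition~\ref{prop:range}. We show by downward induction on $k$ that the edges of size at least $k^{C_0}$ form a $k$-panchromatic family.

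If $k^{C_0}>|V|$, there are no such edges. Otherwise, the edges of size at least $k^{7C_0}$ form a $k^7$-panchromatic family, by the induction hypothesis for $k^7$. So do the edges of size between $k^{C_0}$ and $k^{7C_0}$, by Proposition~\ref{prop:range}. By Lemma~\ref{lem:union}, the union of these two families is $k$-panchromatic.

Finally, an arbitrary large $k$ can be rounded up to a power of two, and $(2k)^{C_0}\le k^{C_0+1}$. So the theorem holds with $C\coloneqq C_0+1$.
\end{proof}

\section{Circle graphs and cocomparability graphs}\label{sec:circle}

As a first example of condition (iv) of Theorem~\ref{thm:main}, let $G$ be $K_{1,t+1}$-free. Every vertex has at most $t$ neighbours in an independent set $Y$. If all vertices of $Y$ have degree at least $2t$, Hall's theorem gives them disjoint pairs of neighbours. This recovers the DOM-boundedness of star-free graphs, though with a weaker function than in~\cite{CDLPZ26}.

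For Corollary~\ref{cor:circle}, we use the following special case of a result from~\cite{BPRS13}.

\begin{thm}[Bollob\'as, Pritchard, Rothvo\ss, Scott, 2013]\label{thm:paths}
There is a constant $h$ such that, if a family of paths in a tree covers every edge of the tree at least $h$ times, then it can be partitioned into two subfamilies that each cover every edge.
\end{thm}

\begin{proof}[Proof of Corollary~\ref{cor:circle}]
Both classes are hereditary. Let $Y$ be an independent set of $G$. We identify $Y$ with the edge set of a tree so that, for every $x\notin Y$, the set $N(x)\cap Y$ is empty or forms a path. Theorem~\ref{thm:paths} then gives condition (iv) of Theorem~\ref{thm:main}.

Suppose that $G$ is a circle graph, represented by chords with distinct ends. The chords of $Y$ cut the disk into faces, and they correspond to the edges of a tree on these faces. Any other chord crosses exactly the chords on the path between the faces that contain its ends.

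Suppose that $G$ is the incomparability graph of a partial order. Then $Y$ is a chain, and the elements of $Y$ incomparable with $x$ are consecutive in it. So we can take the tree to be a path.
\end{proof}

\section{Open problems}\label{sec:open}

\subsection{The exponent}

The exponent in Theorem~\ref{thm:main} depends on the class, and we do not know whether it has to. The slowest growth we know of is $\delta/\log\delta$, which occurs for graphs of independence number $2$~\cite{CDLPZ26}.

\begin{problem}
Does every hereditary DOM-bounded class satisfy $\dom(G)=\Omega(\delta/\log\delta)$? Is there at least an absolute constant $c>0$ such that every such class satisfies $\dom(G)=\Omega(\delta^c)$?
\end{problem}

\subsection{Linear binding functions}

The full result of~\cite{BPRS13} on paths in trees gives linearly many covers, whereas our passage through conflict graphs loses a polynomial factor.

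\begin{problem}
Do circle graphs and cocomparability graphs have linear DOM-binding functions?
\end{problem}

\end{document}
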